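\documentclass[preprint,amsmath,amssymb]{revtex4}

\newcommand{\R}{\mathcal{R}}
\newcommand{\RR}{\mathcal{R}_{\mathbb{R}}}
\newcommand{\op}{\mathrm{op}}

\begin{document}

\title{All Exact Site Percolation Thresholds of Martini Type Using a Polynomial-to-Network Transformation}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
I determine which numbers are site percolation thresholds of lattices built from a triangular array of identical cells. A number $p$ occurs if and only if $p/(1-p)$ is an algebraic unit with no other positive conjugate. The planar lattices of martini type give exactly $1/2$ and those numbers on this list that are at least $(\sqrt5-1)/2$. No critical polynomial, for sites or for bonds, can have any other root in $(0,1)$. For the inhomogeneous problem, I show that every strictly sloped algebraic surface satisfying a necessary boundary condition is an exact critical surface. The derivation rests on a planar bridge of two sites that adds connection probabilities, which allows a prescribed polynomial equation to be turned into a finite cell.
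\end{abstract}

\maketitle

\section{Introduction}

Duality and the star-triangle transformation gave the classical exact thresholds of two-dimensional percolation \cite{Sykes,Wierman}. By allowing correlated bonds, Scullard \cite{Scullard} found the critical surface for site percolation on the martini lattice, and from it the thresholds $0.764826\ldots$, $1/\sqrt2$ and $(\sqrt5-1)/2$. The method was extended to arbitrary three-terminal cells in \cite{Ziff,Chayes,ZS}. Wierman and Ziff \cite{WZ} showed that it yields infinitely many values, and Bollob\'as and Riordan \cite{BR} proved it in general. The critical polynomials of Scullard and Jacobsen \cite{SJ} reproduce these solutions and approximate unsolved ones. All of this work starts from a cell and computes a number or a surface. To my knowledge, the range of possible answers has not been determined. Here we determine it, by starting from the answer and building the cell.

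A \emph{cell} is a finite graph with three terminals $A,B,C$, whose other vertices are sites. Each site has a type $i\in\{0,\dots,n\}$ and is occupied independently with probability $z_i$, where
\[
z=(z_0,\dots,z_n)=(p,r_1,\dots,r_n).
\]
Two terminals are \emph{joined} if some path between them avoids the vacant sites. We require that, whatever the other sites do, no two terminals are joined when all type-$0$ sites are vacant, and all three are joined when all type-$0$ sites are occupied. In the homogeneous case, $n=0$, this only says that the terminals are pairwise nonadjacent and lie in one component.

To make a lattice, put a translate of the cell on every upward triangle of the triangular lattice. Then delete each terminal and connect its neighbors pairwise. The cell is of \emph{martini type} if it can be drawn in its triangle without crossings and each terminal has exactly one neighbor in the cell. Each terminal then becomes a triangle, so the lattice is planar. This is how the lattices of \cite{Scullard} are formed.

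Call $g\in\mathbb{Z}[z]$ \emph{admissible} if
\begin{equation}
g(0,r)\equiv-1,\qquad g(1,r)\equiv1, \label{eq:adm}
\end{equation}
and all $n+1$ partial derivatives of $g$ are positive at every zero of $g$ in $[0,1]^{n+1}$. These zeros then form the graph $p=\varphi(r)$ of a smooth function $\varphi:[0,1]^n\to(0,1)$.

\medskip\noindent\textbf{Theorem 1.} \emph{Let $\varphi:[0,1]^n\to(0,1)$ be continuously differentiable, with all partial derivatives negative. Some cell has the critical surface $p=\varphi(r)$ if and only if this surface is the zero set in $[0,1]^{n+1}$ of an admissible polynomial. If in addition $\varphi>1/\sqrt2$ everywhere, the cell can be chosen of martini type.}

\medskip
Call a number $p\in(0,1)$ \emph{admissible} if $v=p/(1-p)$ is an algebraic unit (both $v$ and $1/v$ are algebraic integers) and no other conjugate of $v$ is a positive real number.

\medskip\noindent\textbf{Theorem 2.} \emph{The homogeneous site thresholds of cell lattices are exactly the admissible numbers. Those of the planar lattices of martini type are exactly $1/2$ and the admissible numbers $p\ge(\sqrt5-1)/2$.}

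\medskip
The same arithmetic conditions arise for Bernoulli measures on the Cantor set \cite{DMY,ADMY}, where any event depending on finitely many coins may be used. Here only connection events in graphs are available.

\section{Triangle-Triangle Transformation}
\label{sec:tt}

Let $P(ABC)$ be the probability that all three terminals of a cell are joined, and $P(A|B|C)$ the probability that no two are. Put
\begin{equation}
F(z)=P(ABC)-P(A|B|C).
\end{equation}
We need one result from percolation theory (\cite{BR}, Theorem 2.1 and Example 1.2). Suppose that the upward triangles connect their corners independently, with a common law for which these two probabilities are not both zero. Then an infinite cluster exists if and only if $F>0$. Replacing a terminal by edges between its neighbors does not change which sites are connected, so this criterion applies to our lattices.

The polynomial $F$ has integer coefficients and satisfies (\ref{eq:adm}). Given the states of the other sites, $ABC$ is a nonconstant increasing event of the type-$0$ sites, and $A|B|C$ is a nonconstant decreasing one. Russo's formula gives $\partial_pF>0$ for $0<p<1$. Thus $p_c(r)$ is the unique root of $F(\cdot,r)$ in $[0,1]$. If $p_c=\varphi$ has negative partial derivatives, then $\partial_{r_i}F=-\partial_pF\,\partial_{r_i}\varphi>0$ on the surface, and $F$ is admissible. This proves necessity in Theorem 1.

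Now let $n=0$. The primitive minimal polynomial $g$ of $p_c$ divides $F$ in $\mathbb{Z}[p]$. So $g(0)$ and $g(1)$ are $\pm1$, and $g$ has no other root in $[0,1]$. The polynomial
\begin{equation}
G(v)=(1+v)^{\deg g}\,g\!\left(\frac{v}{1+v}\right) \label{eq:odds}
\end{equation}
has constant term $g(0)$, leading coefficient $g(1)$, and only one positive root. Hence $p_c$ is admissible. Conversely, if $p$ is admissible, the monic minimal polynomial $G$ of $v$ has a single, simple, positive root, which forces $G(0)=-1$. Inverting (\ref{eq:odds}) gives an irreducible admissible polynomial $g$ with root $p$.

For a homogeneous cell of martini type, count the distinct neighbors of the terminals.
\begin{itemize}
\item If there is one, then $F=2p-1$ and $p_c=1/2$.
\item If there are two, then no terminals are joined when the shared neighbor is vacant. So $F\le p^2-(1-p)$, and $p_c\ge(\sqrt5-1)/2$.
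\item If there are three, then no terminals are joined when at most one of them is occupied. So $F\le3p^2-p^3-1$, and $p_c\ge1-2\sin(\pi/18)>(\sqrt5-1)/2$.
\end{itemize}
This proves necessity in Theorem 2. The rest of the paper constructs the cells.

\section{Two-Terminal Site Networks}

A \emph{network} is a finite graph of typed sites and two terminals $A,B$ that stays planar when the edge $AB$ is added. Its \emph{value} is the probability that the terminals are joined, a polynomial in $\mathbb{Z}[z]$. A missing edge has value $0$ and an edge has value $1$. A network is \emph{proper} if its value is identically $0$ at $p=0$ and identically $1$ at $p=1$. Write $q=1-p$ and $w=pq$.

Substituting a network for an edge preserves planarity. If $a$ and $b$ are values, then so are
\begin{equation}
z_i\,ab \qquad\text{and}\qquad a\vee b=a+b-ab , \label{eq:sp}
\end{equation}
by connection in series through a site and by connection in parallel. We never use the plain product $ab$ of two general values.

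There is a third operation. Take a path $A,x,x',B$, where $x,x'$ are type-$0$ sites. Insert $a$ between $x$ and $B$, and $b$ between $A$ and $x'$. With the edge $AB$ this has the shape of $K_4$, so it is a network. If both sites are occupied, the terminals are joined. If exactly one is, exactly one of the inserted networks decides. If neither is, the terminals are separated. The value of this \emph{bridge} is therefore
\begin{equation}
p^2+w(a+b), \label{eq:bridge}
\end{equation}
with no term in $ab$. A binary tree of bridges of depth $j\ge1$ is a proper network of value
\begin{equation}
c_j+w^j(a_1+\dots+a_{2^j}),\qquad c_0=0,\quad c_{j+1}=p^2+2wc_j. \label{eq:adder}
\end{equation}
Unused inputs will be set to $0$.

Fix an admissible $g$. Let $V\subset\mathbb{C}^{n+1}$ be its zero set and $X=V\cap[0,1]^{n+1}$, and put
\[
\R=\mathbb{Z}[z]/(g),\qquad \RR=\mathbb{R}[z]/(g).
\]
By (\ref{eq:adm}), $g$ is primitive, so $\R\subset\RR$. Also by (\ref{eq:adm}), $p$, $q$ and $w$ are invertible in $\R$. Let $S\subset\R$ be the set of values of networks, $S^*$ the set of values of proper networks, and $T=pS\subset S$. Equation (\ref{eq:sp}) gives $TS\subset S$ and $TT\subset T$. Since $S$ contains all monomials, each of $S$ and $T$ spans $\R$ over $\mathbb{Z}$.

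As in the study of reliability roots \cite{BD,BPR}, we will evaluate networks at complex points. For $\xi\in\mathbb{C}$,
\begin{equation}
\xi\notin[0,1]\quad\Longrightarrow\quad |1-\xi^L|>1\ \text{ for some }L\ge1. \label{eq:escape}
\end{equation}
This is clear for real $\xi>1$, and otherwise some power of $\xi$ is nonzero with nonpositive real part. Since $p\ne0$ on $V$, taking $t=p[1-(1-z_i^L)^k]$ with $k$ large gives
\begin{equation}
\zeta\in V\setminus X\quad\Longrightarrow\quad |t(\zeta)|>2\ \text{ for some }t\in T. \label{eq:escape2}
\end{equation}

We also use the basic theory of commutative Banach algebras \cite{Bonsall}. Call a seminorm on $\RR$ \emph{tame} if multiplication by each element is bounded. The operator seminorm $\|f\|_\op$ is then submultiplicative, and $\|f\|\le\|1\|\,\|f\|_\op$. The \emph{spectrum} $\Sigma$ is the compact set of $\zeta\in V$ with $|f(\zeta)|\le\|f\|_\op$ for all $f$. Its points are the characters of the Banach algebra obtained by complexifying and completing, so Gelfand's formula reads
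\begin{equation}
\lim_{k\to\infty}\|f^k\|_\op^{1/k}=\max_\Sigma|f|. \label{eq:gelfand}
\end{equation}
The same applies to polynomials in one variable, with $\mathbb{C}$ in place of $V$.

\section{Mixtures of Networks}

We first solve an easier problem, in which linear combinations of values with positive real coefficients are allowed. The underlying idea is that of Moore and Shannon \cite{MS}: networks can approximate step functions.

\medskip\noindent\textbf{Lemma 1.} \emph{Let $\psi$ be a real polynomial in one variable $x$, with $\psi(0)>0$ and $\psi'>0$ on $[0,1]$. Then $\psi$ is a finite positive combination of values of networks whose sites all have probability $x$.}

\medskip\noindent\emph{Proof.} Let $N$ be the smallest set containing $0$ and $1$ that contains $xab$ and $(xa)\vee b$ whenever it contains $a$ and $b$. Its members are values of networks, and each either equals $1$ or vanishes at $0$. Write $f\preceq h$ if $h-f$ is a nonnegative combination of members of $N$. The identity
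\[
xab+[(xa)\vee b]=xa+b
\]
shows that both terms on the left are $\preceq xa+b$. In particular $xa\preceq x+a$. By induction, every member of $N$ is $\preceq$ a multiple of $u=1+x$. Since $N$ contains all powers of $x$, the seminorm
\[
\|f\|=\inf\{K\ge0:-Ku\preceq f\preceq Ku\}
\]
is finite on $\mathbb{R}[x]$.

For $a\in N$, multiplication by $xa$ preserves $\preceq$, and $xau\preceq3u+2a$. Hence $\|xa\|_\op\le3+2\|a\|$, and the seminorm is tame. Taking $a=1-(1-x^L)^k\preceq kx^L$ gives $\|x(1-x^L)^k\|_\op=O(k)$ for each $L$. By (\ref{eq:escape}), the spectrum lies in $[0,1]$.

Suppose that $\psi\not\succeq0$. The cone generated by $N$ has $u$ as an internal point, so the separation theorem gives a linear functional $\ell_0$, nonnegative on $N$, with $\ell_0(u)>0$ and $\ell_0(\psi)\le0$. The functional $\ell(f)=\ell_0(f-f(0))$ is also nonnegative on $N$, and therefore bounded. By the holomorphic functional calculus, it extends to functions holomorphic near $[0,1]$, continuously under uniform convergence on any fixed complex neighborhood. We claim that, for real polynomials $\chi$,
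\begin{equation}
\chi'>0\text{ on }[0,1]\quad\Longrightarrow\quad\ell(\chi)\ge0. \label{eq:claim}
\end{equation}
Applied to $\chi=\psi-\epsilon u$ with $\epsilon$ small, this gives the contradiction $\ell_0(\psi)\ge\epsilon\ell_0(u)>0$.

To prove (\ref{eq:claim}), put $H(y)=1-\exp(-e^y)$. For $\lambda>0$ and real $y$, write $e^{\lambda(x-y)}=\sum_{L\ge0}\mu_Lx^L$, and let $M_L$ be independent Poisson variables with means $\mu_L$. Almost surely only finitely many are nonzero, and
\[
H(\lambda(x-y))=\mathbb{E}\Big[1-\prod_L(1-x^L)^{M_L}\Big],
\]
with locally uniform convergence in $x\in\mathbb{C}$. The bracket belongs to $N$, so $\ell$ is nonnegative on this function of $x$.

Suppose first that $\chi'>0$ on all of $\mathbb{R}$. Convolution with the probability density $\lambda H'(\lambda y)$ acts on the polynomials of degree at most $\deg\chi'$, and tends to the identity as $\lambda\to\infty$. For large $\lambda$, the preimage $\omega$ of $\chi'$ is therefore positive on $\mathbb{R}$, and
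\[
\chi(x)-\chi(0)=\int_{\mathbb{R}}\omega(y)\,\big[H(\lambda(x-y))-H(-\lambda y)\big]\,dy .
\]
The bracket decays exponentially in $|y|$, locally uniformly in the strip $|\mathrm{Im}\,x|<1/\lambda$. We may thus apply $\ell$ under the integral, and since $\ell(1)=0$ we get $\ell(\chi)\ge0$.

In general, $\sqrt{\chi'}$ is holomorphic near a closed rectangle around $[0,1]$, and by Runge's theorem it is a uniform limit there of real polynomials $\pi_k$. Apply the previous case to the antiderivatives of $\pi_k^2+1/k$, and let $k\to\infty$. $\square$

\medskip\noindent\textbf{Lemma 2.} \emph{Every $f\in\RR$ that is positive on $X$ is a finite positive combination of elements of $T$.}

\medskip\noindent\emph{Proof.} Let $f_1$ be a polynomial representing $p^{-n-1}f$, and put
\[
\Phi_0(p,r)=f_1(\varphi(r),r)\,e^{M(p-\varphi(r))}.
\]
For $I\subset\{0,\dots,n\}$, including $I=\emptyset$, write $\partial_I=\prod_{i\in I}\partial_{z_i}$. All first derivatives of $p-\varphi(r)$ are positive. For large $M$, the term of order $M^{|I|}$ therefore makes every $\partial_I\Phi_0$ positive on the unit cube.

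The function $(\Phi_0-f_1)/g$ is smooth near the cube, because the numerator vanishes on $p=\varphi(r)$ and $g$ has a simple zero there. Approximate it by a polynomial $h$, together with its derivatives up to order $n+1$. Then $\Phi=f_1+gh$ represents $p^{-n-1}f$, and every $\partial_I\Phi$ is positive on $[-\delta,1+\delta]^{n+1}$ for some $\delta>0$. Integrating in each variable gives
\[
\Phi(z)=\sum_I\int_{\prod_{i\in I}[-\delta,z_i]}\partial_I\Phi(y)\prod_{i\in I}dy_i ,
\]
where $y_i=-\delta$ for $i\notin I$.

A polynomial that is positive on such a box is a positive combination of products of powers of the $y_i+\delta$ and $1+\delta-y_i$ \cite{Handelman}. So $\Phi$ is a positive combination of products $\prod_i\psi_i(z_i)$, where each $\psi_i$ equals $1$ or satisfies the hypothesis of Lemma 1. Then $f$ is a positive combination of the products $\prod_i[p\,\psi_i(z_i)]$. Lemma 1 and $TT\subset T$ finish the proof. $\square$

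\medskip
We also need to control the total weight of a mixture. Define
\[
\kappa(f)=\inf\Big\{\sum_i\theta_i:\ f=\sum_i\theta_i\big(s_i-\tfrac12\big),\ \theta_i\ge0,\ s_i\in S\Big\}.
\]
This is finite on $\RR$, by Lemma 2 applied to $f$ plus a large constant and the fact that $0,1\in S$. It is sublinear. If $\kappa(f)<1$, then $\frac12+f$ lies in the convex hull of $S$.

\medskip\noindent\textbf{Lemma 3.} \emph{If $t\in T$ and $f\in\RR$, then $\kappa(t^Lf)\to0$ as $L\to\infty$.}

\medskip\noindent\emph{Proof.} From $t(s-\frac12)=(ts-\frac12)+\frac12(1-t)$ we get
\[
\kappa(tf)\le\big[1+\tfrac12\kappa(1-t)\big]\kappa(f).
\]
Since $T$ spans $\RR$, the seminorm $\kappa(f)+\kappa(-f)$ is tame. For $t,t'\in T$,
\[
1-tt'=(1-t)+(1-t')+[(t\vee t')-1],
\]
and the last term has $\kappa\le2$. Hence $\kappa(1-t^k)=O(k)$ and $\|t^k\|_\op=O(k)$. So every $t\in T$ has $|t|\le1$ on the spectrum, which lies in $X$ by (\ref{eq:escape2}). On $X$ we have $0\le t\le p<1$, and (\ref{eq:gelfand}) gives $\|t^L\|_\op\to0$. $\square$

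\section{Polynomial-to-Network Transformation}

We pass from mixtures to single networks in two steps. The first shows that all elements of $\R$ in some small ball are exact values. It uses expansions with a finite set of digits, a familiar device for algebraic numbers \cite{ATZ}. The second step approximates a given target well enough that the remainder falls in such a ball.

\medskip\noindent\textbf{Lemma 4.} \emph{For every open $\Omega\subset\mathbb{C}^{n+1}$ containing $X$, there are a tame seminorm with spectrum in $\Omega$, an element $b_0\in\R$, and $\epsilon>0$, such that every $b\in\R$ with $\|b-b_0\|<\epsilon$ belongs to $S^*$.}

\medskip\noindent\emph{Proof. Choice of bases.} Let $1/p$ and $1/w$ be represented by integer polynomials of degree at most $d$. On $V$ both have modulus at most $K|\zeta|^d$, where $|\zeta|=\max(1,|\zeta_0|,\dots,|\zeta_n|)$. Start a list $t_1,\dots,t_m\in T$ with the elements $pz_i^{d+1}$, $0\le i\le n$, and put $\tau=\max_a|t_a|$. Then $|\zeta|\le\max(1,K\tau(\zeta))$ on $V$, so $\{\tau\le2\}\cap V$ is compact. By (\ref{eq:escape2}), finitely many additions to the list make $\tau>2$ on $V\setminus\Omega$. On that set we then have $|1/w|\le\tau^D$ for some constant $D\ge d$.

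Fix $j$ with $2^j\ge m+2$, and put $c=c_j+w^j$, which lies in $S$ by (\ref{eq:adder}). By Lemma 3, we can choose $L>Dj$ so large that
\begin{equation}
y=\tfrac12-\tfrac12\,c\sum_at_a^L\qquad\text{satisfies}\qquad\kappa\big(y-\tfrac12\big)<1. \label{eq:y}
\end{equation}
The bases of our expansions are $\Lambda_a=w^jt_a^L$. On $V\setminus\Omega$,
\begin{equation}
\max_a|\Lambda_a|\ge\tau^{L-Dj}>1. \label{eq:big}
\end{equation}

\emph{The seminorm.} If $t_a=pz_i^{d+1}$, then $z_i^{(d+1)L}=w^{-j}p^{-L}\Lambda_a$. The factor $w^{-j}p^{-L}$ has degree at most $d(j+L)<(d+1)L$. By induction on the degree, finitely many monomials $\beta_1,\dots,\beta_J$ generate $\R$ as a module over $\mathbb{Z}[\Lambda_1,\dots,\Lambda_m]$. So the map
\[
\Pi:\mathbb{Z}[Y_1,\dots,Y_m]^J\to\R,\qquad (U_i)\mapsto\sum_iU_i(\Lambda)\beta_i,
\]
is onto, and so is its real extension.

For $f\in\RR$, let $\|f\|$ be the infimum, over real preimages $U$, of the sum $|U|_1$ of the absolute values of the coefficients. Multiplication by any element lifts to a matrix over $\mathbb{R}[Y]$, so this seminorm is tame. Also $\|\Lambda_a\|_\op\le1$, so by (\ref{eq:big}) the spectrum lies in $\Omega$.

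\emph{Rounding.} By Hilbert's basis theorem, $\ker\Pi$ has finitely many generators $W_l$ over $\mathbb{Z}[Y]$. Tensoring with $\mathbb{R}$ is exact, so they also generate the real kernel. Let $h\in\R$ have $\|h\|<1$. Take an integer preimage $U$ and a real preimage $U'$ with $|U'|_1<1$. Then $U'-U$ is a finite real combination of the elements $Y^\alpha W_l$. Rounding the coefficients of this combination down to integers turns $U'$ into an integer preimage of $h$. Each of its coefficients has modulus at most $K'=1+\sum_l|W_l|_1$. Thus $h$ has a finite expansion
\begin{equation}
h=\sum_\alpha e_\alpha\Lambda^\alpha,\qquad e_\alpha\in E=\Big\{\sum_in_i\beta_i:\ n_i\in\mathbb{Z},\ |n_i|\le K'\Big\}, \label{eq:digits}
\end{equation}
where the finite digit set $E$ does not depend on $h$.

\emph{The digits.} Let $S_k$ denote the set of sums of $k$ elements of $S$. We claim that, for some $k$,
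\begin{equation}
2ky+e\in S_{2k}\quad\text{for all }e\in E. \label{eq:onek}
\end{equation}
Choose a finite set $S'\subset S$ containing $0$ such that each $e\in E$ is an integer combination of $S'$. Adjust the coefficient of $0$ so that the coefficients sum to zero. Let $\bar s$ be the average of $S'$. By (\ref{eq:y}), for small rational $\eta>0$ the point $(y-\eta\bar s)/(1-\eta)$ is a convex combination of elements of $S$. The weights solve a linear system with rational coefficients, so they can be taken rational. Hence $y$ is a rational convex combination in which every element of $S'$ has positive weight. For $k$ large and suitably divisible, $2ky+e$ then has nonnegative integer weights with sum $2k$. This proves (\ref{eq:onek}).

\emph{The expansions.} Let $\Delta=\{f\in\R:kc+f\in S_k\}$, which contains $0$. Given $f_1,\dots,f_m\in\Delta$ and $e\in E$, write
\[
kc+f_a=\sum_{l=1}^ks_{a,l},\qquad 2ky+e=\sum_{l=1}^k(s_l+s_l'),
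\]
with all summands in $S$. By (\ref{eq:adder}), each bracket in
\[
\sum_{l=1}^k\Big[c_j+w^j\Big(s_l+s_l'+\sum_at_a^Ls_{a,l}\Big)\Big]=kc+w^je+\sum_a\Lambda_af_a
\]
belongs to $S$; the equality follows from the definitions of $c$ and $y$. So $w^je+\sum_a\Lambda_af_a\in\Delta$.

Group the nonconstant terms of (\ref{eq:digits}) according to the first index $a$ with $\alpha_a>0$, and take out the factor $\Lambda_a$. Induction on the degree shows that $w^j$ times any finite expansion with digits in $E$ lies in $\Delta$. In particular, $kc+w^jh\in S_k$ whenever $h\in\R$ and $\|h\|<1$.

Finally, take $i\ge1$ with $2^i\ge k$. One more use of (\ref{eq:adder}) gives $b_0+w^{i+j}h\in S^*$ for all such $h$, where $b_0=c_i+kw^ic$. Since $1/w$ lies in $\R$ and acts boundedly, the lemma follows. $\square$

\medskip\noindent\textbf{Lemma 5.} \emph{There is an open set $\Omega_0\supset X$, on which $|p|<1$ and $|q|<1$, with the following property. For any tame seminorm with spectrum $\Sigma\subset\Omega_0$, every $f\in\RR$ with $f>0$ on $X$ and $|f|<1$ on $\Sigma$ is a limit of elements of $S^*$.}

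\medskip\noindent\emph{Proof.} By Lemma 2, write $1=\sum_i\theta_it_i$ with $\theta_i>0$ and $t_i\in T$. Choose $\rho<1$ with $0\le t_i<\rho$ on $X$. Define $\Omega_0$ by
\[
|p|<1,\qquad|q|<1,\qquad|t_i|<\rho\ \text{ for all }i,\qquad\sum_i\theta_i|t_i|<1/\rho .
\]
We work in the Banach algebra of $\|\cdot\|_\op$. Let $\mathcal{P}$ be the closure of the set of parallel connections of elements of $T$. It is closed under $\vee$, and it is enough to show that $f\in\mathcal{P}$. Indeed, such a parallel connection vanishes at $p=0$, and it becomes proper when we add in parallel a path of value $p^M$, which tends to $0$.

The partial sums $h$ of $\sum_{l\ge1}f^l/l$ are positive on $X$, and $1-e^{-h}\to f$. Since
\[
(1-e^{-h})\vee(1-e^{-h'})=1-e^{-h-h'},
\]
Lemma 2 reduces the problem to showing that $1-e^{-\eta t}\in\mathcal{P}$ for $\eta>0$ and $t\in T$.

Write the multinomial expansion of $(\sum_i\theta_it_i)^M$ as $\sum_{|\alpha|=M}\Theta_\alpha t_\alpha$, where $t_\alpha=\prod_it_i^{\alpha_i}$. Consider
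\[
a_M=1-\prod_{|\alpha|=M}(1-t\,t_\alpha)^{\lfloor\eta\Theta_\alpha\rfloor}\in\mathcal{P}.
\]
By (\ref{eq:gelfand}), $\|t\,t_\alpha\|_\op=O(\rho^M)$ uniformly in $\alpha$. The number of indices $\alpha$ is polynomial in $M$, so the integer parts can be dropped at a cost of $o(1)$ in the logarithm:
\[
-\sum_\alpha\lfloor\eta\Theta_\alpha\rfloor\log(1-t\,t_\alpha)=\eta\sum_{k\ge1}\frac{t^k}{k}\,\sigma_k^M+o(1),\qquad\sigma_k=\sum_i\theta_it_i^k .
\]
Here $\sigma_1=1$. For each $k\ge2$ we have $|\sigma_k|<1$ on $\Omega_0$, so $\sigma_k^M\to0$. Moreover $\|\sigma_k\|_\op\le\rho^{k/2}$ for all $k$ beyond some $k_0$. The tail of the series is thus bounded by $\sum_{k>k_0}(\|t\|_\op\rho^{M/2})^k$, which tends to $0$. Hence $a_M\to1-e^{-\eta t}$. $\square$

\medskip
The two lemmas combine to give the transformation we need.

\medskip\noindent\textbf{Proposition.} \emph{Let $f\in\R$ satisfy $0<f<1$ on $X$, and let $\gamma\in\{0,p,1\}$. Then there are proper networks with values $a$ and $b$ such that}
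\begin{equation}
a+b\equiv f+\gamma\pmod g. \label{eq:main}
\end{equation}

\noindent\emph{Proof.} Apply Lemma 4 with $\Omega=\Omega_0\cap\{|f|<1\}$, using any polynomial representative of $f$. Call an element of $\R$ a \emph{center} if all sufficiently close elements of $\R$ lie in $S^*$. Thus $b_0$ is a center.

The maps $b\mapsto pb$ and $b\mapsto p\vee b=p+qb$ preserve $S^*$. They are bijections of $\R$ with continuous inverses, so they take centers to centers. By (\ref{eq:gelfand}), the centers
\[
p^Mb_0,\qquad p+qp^Mb_0,\qquad 1-q^M(1-b_0)
\]
tend to $0$, $p$ and $1$ respectively. They also do so uniformly on $X\cup\Sigma$, where $|p|,|q|<1$. So there is a center $b_1$ such that $f+\gamma-b_1$ is positive on $X$ and has modulus less than $1$ on $\Sigma$.

Lemma 5 gives $a\in S^*$ as close as we like to $f+\gamma-b_1$. Then $b=f+\gamma-a$ is an element of $\R$ close to $b_1$, so $b\in S^*$. $\square$

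\medskip
It remains to put these networks into cells. If the polynomial $F$ of a cell is divisible by $g$, then it vanishes on $X$, and Section \ref{sec:tt} shows that $X$ is the critical surface. Three cells suffice. In each, properness gives the required behavior of the type-$0$ sites, and any site not connected to a terminal in the graph may be discarded.

\subsection{$a+b=1$}

Place $a$ between $A$ and $B$, and $b$ between $A$ and $C$. Then
\begin{equation}
F=ab-(1-a)(1-b)=a+b-1 .
\end{equation}
The Proposition with $f=q$ and $\gamma=p$ makes $F$ divisible by $g$. This proves the first statement of Theorem 1. Taking $n=0$, with $g$ obtained from (\ref{eq:odds}), proves the first statement of Theorem 2.

\subsection{$p^2(a+b)=1$}

Attach the terminals to three type-$0$ sites $x_A,x_B,x_C$. Place $a$ between $x_A$ and $x_B$, and $b$ between $x_A$ and $x_C$. This cell is of martini type, and $a=b=1$ gives Scullard's lattice with threshold $1/\sqrt2$. Conditioning on $x_A$, we find
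\begin{equation}
F=p^3ab-\big[q+p(1-pa)(1-pb)\big]=p^2(a+b)-1 .
\end{equation}
If $\varphi>1/\sqrt2$, then $f=p^{-2}-1\in\R$ lies strictly between $0$ and $1$ on $X$. The Proposition with $\gamma=1$ completes the proof of Theorem 1.

\subsection{$p^2y=1-p$}

Let $n=0$ and let $g$ be irreducible. We may then regard $p$ as the given admissible number, and $\R$ as the ring $\mathbb{Z}[p]\subset\mathbb{R}$. We first show that
\begin{equation}
S^*=\mathbb{Z}[p]\cap(0,1). \label{eq:all}
\end{equation}
One inclusion is clear. For the other, suppose first that $y\in\mathbb{Z}[p]$ lies in $(p^2,1-q^2)$. Then $(y-p^2)/w$ is an element of $\mathbb{Z}[p]$ in $(0,2)$. It is a sum of two values, trivially if it equals $1$, and by the Proposition otherwise. The bridge (\ref{eq:bridge}) gives $y\in S^*$. If $0<y\le p^2$, repeated division by $p$ brings $y$ into $(p^2,p]$. If $1-q^2\le y<1$, repeating $y\mapsto(y-p)/q$ brings it into $[p,1-q^2)$. These steps are undone by adding a site in series or in parallel, which proves (\ref{eq:all}).

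Now attach $A$ and $B$ to one site and $C$ to another, and place a network of value $y$ between the two sites. This cell is of martini type, with
\begin{equation}
F=p^2y-q .
\end{equation}
The choice $y=1$ gives Scullard's lattice with threshold $(\sqrt5-1)/2$. For any larger admissible $p$, the number $y=q/p^2$ lies in $\mathbb{Z}[p]\cap(0,1)$, so (\ref{eq:all}) supplies a network that makes $F$ vanish at $p$. The cell with a single site gives the triangular lattice and the value $1/2$. This completes the proof of Theorem 2.

\section{Concluding Remarks}

The list in Theorem 2 is complete in a wider sense. Let $\mathcal{E}$ be an increasing event and $\mathcal{E}'$ a decreasing event, both nonconstant and depending on finitely many sites or bonds of probability $p$. The argument of Section \ref{sec:tt} shows that the root of $P(\mathcal{E})=P(\mathcal{E}')$ is admissible. The equations for the other self-dual arrangements in \cite{ZS,WZ}, with all bonds at probability $p$, have this form. So do the critical polynomials of \cite{SJ}, for any basis. Every such root, even one that only approximates the threshold of its own lattice, is therefore the exact site threshold of a cell lattice.

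In low degree the list is explicit. Its only rational member is $1/2$. The quadratic members have $v^2-kv-1=0$ for a nonzero integer $k$, that is,
\begin{equation}
p_c=\frac{k-2+\sqrt{k^2+4}}{2k},
\end{equation}
and they occur on planar lattices of martini type exactly when $k\ge1$. The values $(\sqrt5-1)/2$ and $1/\sqrt2$ of \cite{Scullard} are the cases $k=1$ and $k=2$. The next two are $(1+\sqrt{13})/6$ and $\cos(\pi/5)$. A real quadratic field contains an irrational member of the list exactly when it has a unit of norm $-1$, so $\mathbb{Q}(\sqrt3)$ contains none.

For an inhomogeneous example, let $k(r)$ be any integer polynomial whose partial derivatives are negative on $[0,1]^n$. By Theorem 1,
\begin{equation}
2p-1=k(r)\,p(1-p)
\end{equation}
is an exact critical surface, and the lattice can be taken planar if $k(r)>2$ throughout.

The proof gives no useful bound on the size of the cells or on their coordination numbers. It does show that enumerating cells until $g$ divides $F$ always terminates. It does not decide whether unsolved lattices, such as the hexagonal lattice, have admissible site thresholds. Nor does it decide whether planar lattices of some other kind realize the admissible numbers between $1/2$ and $(\sqrt5-1)/2$.

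\begin{thebibliography}{99}

\bibitem{Sykes} M.~F. Sykes and J.~W. Essam, J. Math. Phys. \textbf{5}, 1117 (1964).

\bibitem{Wierman} J.~C. Wierman, J. Phys. A \textbf{17}, 1525 (1984).

\bibitem{Scullard} C.~R. Scullard, Phys. Rev. E \textbf{73}, 016107 (2006); arXiv:cond-mat/0507392.

\bibitem{Ziff} R.~M. Ziff, Phys. Rev. E \textbf{73}, 016134 (2006).

\bibitem{Chayes} L. Chayes and H.~K. Lei, J. Stat. Phys. \textbf{122}, 647 (2006).

\bibitem{ZS} R.~M. Ziff and C.~R. Scullard, J. Phys. A \textbf{39}, 15083 (2006).

\bibitem{WZ} J.~C. Wierman and R.~M. Ziff, Electron. J. Combin. \textbf{18}, P61 (2011); arXiv:0903.3135.

\bibitem{BR} B. Bollob\'as and O. Riordan, \emph{Percolation on self-dual polygon configurations}, in \emph{An Irregular Mind} (Springer, Berlin, 2010); arXiv:1001.4674.

\bibitem{SJ} C.~R. Scullard and J.~L. Jacobsen, J. Phys. A \textbf{45}, 494004 (2012); arXiv:1209.1451.

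\bibitem{DMY} R. Dougherty, R.~D. Mauldin, and A. Yingst, Trans. Amer. Math. Soc. \textbf{359}, 6155 (2007).

\bibitem{ADMY} E. Akin, R. Dougherty, R.~D. Mauldin, and A. Yingst, Colloq. Math. \textbf{110}, 243 (2008).

\bibitem{BD} J. Brown and C.~D.~C. DeGagn\'e, \emph{Roots of two-terminal reliability}, arXiv:2006.09908.

\bibitem{BPR} F. Bencs, C. Piombi, and G. Regts, \emph{On the complex zeros and the computational complexity of approximating the reliability polynomial}, arXiv:2512.11504.

\bibitem{Bonsall} F.~F. Bonsall and J. Duncan, \emph{Complete Normed Algebras} (Springer, Berlin, 1973).

\bibitem{MS} E.~F. Moore and C.~E. Shannon, J. Franklin Inst. \textbf{262}, 191 (1956).

\bibitem{Handelman} D. Handelman, Pacific J. Math. \textbf{132}, 35 (1988).

\bibitem{ATZ} S. Akiyama, J.~M. Thuswaldner, and T. Za\"{\i}mi, Indag. Math. \textbf{26}, 24 (2015).

\end{thebibliography}

\end{document}
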